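\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CG}{{\mathcal G}}
\newcommand{\CH}{{\mathcal H}}
\newcommand{\CX}{{\mathcal X}}
\newcommand{\CY}{{\mathcal Y}}
\newcommand{\CZ}{{\mathcal Z}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Orb}{\operatorname{Orb}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[\'Etale endomorphisms and periodic points modulo primes]
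      {\'Etale endomorphisms\\ and periodic points modulo primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a finite \'etale endomorphism of a quasi-projective variety over
a number field. We show that a point is periodic modulo a set of primes of
density~$1$ if and only if $f$ restricts to an automorphism of the Zariski
closure of its orbit. Our main result says that finitely many points without
this property are simultaneously non-periodic modulo a set of primes of
positive density. This determines exactly when the strong dynamical Hasse
principle and the dynamical Brauer--Manin criterion hold for finite \'etale
maps and finite subschemes. The results apply to every surjective
endomorphism of a smooth projective variety that is not uniruled.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we ask which points of an algebraic dynamical system over a
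number field can look periodic modulo almost every prime. We answer the
question for finite \'etale maps and their finite quotients.

Let $f$ be an endomorphism of a variety $X$ over a number field~$k$, and
write $\Orb(P)=\{f^n(P):n\ge0\}$ for the orbit of $P\in X(k)$. One can try
to show by congruences that the orbit avoids a closed subscheme
$Z\subset X$. If $\Sigma$ is a set of finite places of~$k$ and
$\overline{\Orb(P)}^{\,\Sigma}$ is the closure of the orbit in
$\prod_{v\in\Sigma}X(k_v)$, then
\begin{equation}\label{Incl}
 \Orb(P)\cap Z(k)\ \subset\
 \overline{\Orb(P)}^{\,\Sigma}\cap\prod_{v\in\Sigma}Z(k_v)\,.
\end{equation}
Hsia and Silverman~\cite{HS} asked when this is an equality for $\Sigma$
containing almost all places; this is their dynamical analogue of the
Brauer--Manin criterion. Following Amerik, Kurlberg, Nguyen, Towsley, Viray
and Voloch~\cite{AKNTVV}, one says that the \emph{strong dynamical Hasse
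principle} holds if, whenever the left hand side is empty, the right hand
side is empty for infinitely many one-element sets $\Sigma=\{v\}$.

These questions are already difficult when $Z$ is finite. For maps of degree
at least~$2$ on~$\BP^1$, Silverman and Voloch~\cite{SV} proved equality
in~\eqref{Incl}. Benedetto, Ghioca, Hutz, Kurlberg, Scanlon and
Tucker~\cite{BGHKST} showed that a non-periodic point of such a map is
non-periodic modulo a set of primes of positive density; see
also~\cite{Towsley}. Their theorem applies to finite sets containing at most
one point with infinite orbit. In higher dimension there are results for
power maps and for endomorphisms of abelian varieties, which rely on the
group law, see~\cite{HS,Pink}. For a general finite \'etale map, the strong
dynamical Hasse principle is proved in~\cite{AKNTVV} when $Z$ is
preperiodic, and the authors take up the question whether this assumption
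can be weakened. Their proof is local and works at almost every place. No
such proof can exist for targets with infinite orbit: under $x\mapsto x^2$
on~$\Gm$, the point~$2$ is periodic modulo every prime divisor of $2^n-1$
with $n$ odd.

There is one obvious way for a point with infinite orbit to be periodic
modulo almost all primes. Let us call $Q$ \emph{reversible} if $f$ restricts
to an automorphism of the Zariski closure of~$\Orb(Q)$. An automorphism
permutes the points over a finite field, so the reductions of such a point
are periodic.

Our main result is that there is no other way. If $f$ is a finite \'etale
endomorphism of a quasi-projective variety and $Z$ is a finite subscheme
without reversible points, then there is some~$n$ such that
\[ Z(k_v)\cap f^n(X(k_v))=\emptyset \]
for a set of places~$v$ of positive density, see Thm.~\ref{Main}. The
variety may be singular, $f$ need not be polarized, and $Z$ may contain any
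number of points with infinite orbit. It follows that, for finite~$Z$, the
strong dynamical Hasse principle and equality in~\eqref{Incl} hold over all
number fields exactly when every reversible point of~$Z$ is periodic, see
Thm.~\ref{BM}. It is enough here that $\Sigma$ has density~$1$. A special
case of our results reads as follows.

\smallskip
\emph{Let $f$ be a surjective endomorphism of a smooth projective variety
over~$k$ that is not uniruled. A rational point is periodic modulo a set of
primes of density~$1$ if and only if it has an infinite backward orbit of
rational points, and this happens if and only if it is reversible.}
\smallskip

The arithmetic part of the proof is a method of Stoll~\cite[\S3]{Stoll} for
separating finitely many elements of a profinitely completed Mordell--Weil
group from zero at a single place. To use it, we have to find an algebraic
group in a situation where none is given. We obtain one from the Albanese
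variety of a finite \'etale cover, see Thm.~\ref{Alb}. Nakayama and
Zhang~\cite{NZ} have described \'etale endomorphisms of projective manifolds
in terms of abelian varieties, subject in part to conjectures of minimal
model theory. We have to deal with open varieties, since orbit closures can
be singular, and we work with the fundamental group instead.

\medskip

After fixing notation in Section~\ref{Prelim}, we prove the arithmetic
statement in Section~\ref{Kummer}. Section~\ref{Self} studies the part of
the fundamental group that is contracted by a self-covering, and
Section~\ref{Dense} turns this into an action on an abelian variety or a
torus. The main theorem is proved in Section~\ref{Periodic} and applied to
orbit closures in Section~\ref{Orbits}. Section~\ref{Disc} describes what
remains open.

\section{Preliminaries}\label{Prelim}

We fix a number field~$k$ and an algebraic closure $\bar k\subset\C$, and we
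write $\CG_k=\Gal(\bar k/k)$. A variety is a reduced quasi-projective
scheme. All places are finite. We say that a set of places has positive
density if it contains a set of positive natural density.

A variety~$X$ with a finite endomorphism~$f$ extends to a quasi-projective
scheme~$\CX$ with a finite endomorphism over a ring $\CO_{k,S}$ of
$S$-integers. Any finite collection of points and morphisms extends after
enlarging~$S$, and so do properties such as being finite or \'etale. A point
is \emph{periodic modulo~$v$} if its image in $\CX(\F_v)$ is periodic, where
$\F_v$ is the residue field. For almost all~$v$, this does not depend on the
model. It is unchanged when $v$ is replaced by a place above it in a finite
extension.

\begin{Definition}
Let $f$ be a finite endomorphism of a $k$-variety~$X$.
\begin{enumerate}
\item A point $Q\in X(\bar k)$ is \emph{reversible} if $f$ restricts to an
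 automorphism of the Zariski closure of $\Orb(Q)$ in~$X_{\bar k}$.
\item The map $f$ is \emph{of \'etale type} if there are a
 $\bar k$-variety~$X'$, a finite \'etale endomorphism~$f'$ of~$X'$ and a
 quasi-finite surjective morphism $\pi:X'\to X_{\bar k}$ with
 $\pi\circ f'=f\circ\pi$.
\end{enumerate}
\end{Definition}

Periodic points are reversible, and a reversible point with finite orbit is
periodic. Finite \'etale maps are of \'etale type, and so are Latt\`es maps.

\begin{Lemma}\label{Closure}
Let $f$ be finite, let $Y$ be the Zariski closure of the orbit of
$Q\in X(\bar k)$, and assume that $Q\in f(Y)$. Then $f$ permutes the
irreducible components of~$Y$ cyclically. Let $m$ be their number, let $Y_0$
be a component containing~$Q$, and put $g=f^m|_{Y_0}$. Then the $g$-orbit
of~$Q$ is dense in~$Y_0$, and $Q$ is reversible if and only if $\deg g=1$.
\end{Lemma}

\begin{proof}
The closed set $f(Y)$ contains the orbit, so $f(Y)=Y$ and $f$ permutes the
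components. The union of the cycle of~$Y_0$ contains the orbit and hence
equals~$Y$. If $W\subset Y_0$ is the closure of the $g$-orbit, then
$Y=\bigcup_{i<m}f^i(W)$. So $\dim W=\dim Y$ and $W=Y_0$.

If $Q$ is reversible, then $\deg g=1$. Conversely, assume that $\deg g=1$.
The map $h=f^m|_Y$ has the same degree on every component, so it lifts to an
automorphism~$\tilde h$ of the normalization $\nu:\tilde Y\to Y$. The
factorizations $\nu=h^n\circ(\nu\circ\tilde h^{-n})$ give a chain of
coherent sheaves
\[ \CO_Y\subset h_*\CO_Y\subset h^2_*\CO_Y\subset\dots
   \subset\nu_*\CO_{\tilde Y}\,, \]
which must become stationary. Since $h^n_*$ is exact and faithful, we get
$\CO_Y=h_*\CO_Y$. So $h$ is an automorphism, and then so is~$f|_Y$.
\end{proof}

\begin{Lemma}\label{Image}
Let $f$ be of \'etale type, with $(X',f',\pi)$ as above. If $Q'$ is
reversible for~$f'$, then $Q=\pi(Q')$ is reversible for~$f$.
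\end{Lemma}

\begin{proof}
Let $Y'$ and $Y$ be the orbit closures. Then $\pi(Y')$ is dense in~$Y$, and
$f'(Y')=Y'$ implies $f(Y)=Y$. By Lemma~\ref{Closure}, both are
equidimensional, so a component $Y_0'\ni Q'$ maps dominantly and
quasi-finitely to a component $Y_0\ni Q$. Corresponding iterates of $f'$
and~$f$ preserving these components have the same degree on them. Now apply
Lemma~\ref{Closure} again.
\end{proof}

\begin{Lemma}\label{DenseOrbit}
Let $U$ be a smooth connected variety over $\bar k$ or~$\C$, let $f$ be a
finite \'etale endomorphism of~$U$, and let $Q$ have Zariski dense orbit.
\begin{enumerate}
\item If $f$ lifts to an endomorphism $f'$ of a connected finite \'etale
 cover $U'\to U$, then every point above~$Q$ has dense orbit under~$f'$.
\item No nonconstant rational function on~$U$ is invariant under an iterate
 of~$f$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The orbit closure maps onto~$U$, so it has full dimension.

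(2) Suppose that $\psi\circ f^b=\psi$, with $\psi$ nonconstant and $b\ge1$.
Choose $x\in\Orb(Q)$ where $\psi$ is regular, and let $D$ be the divisor of
zeros of $\psi-\psi(x)$. Then $(f^b)^*D=D$, so the support of~$D$ contains
the $f^b$-orbit of~$x$. Hence $\Orb(x)$ lies in the proper closed set
$\bigcup_{i<b}f^i(\operatorname{Supp}D)$. This is impossible, since
$\Orb(x)$ omits only finitely many points of~$\Orb(Q)$.
\end{proof}

The next lemma passes from one good place to a positive proportion of
places. The idea is that of~\cite[\S3]{BGHKST}.

\begin{Lemma}\label{OnePlace}
Let $f$ be finite, let $Z\subset X$ be a finite subscheme with closure~$\CZ$
in~$\CX$, and let $K/k$ be a finite extension with $Z(K)=Z(\bar k)$. Assume
that for infinitely many places~$w$ of~$K$, no point of $Z(K)$ is periodic
modulo~$w$. Then there are $n\ge1$ and a set of places~$v$ of~$k$ of
positive density such that
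\[ Z(k_v)\cap f^n(X(k_v))=\emptyset\quad\text{and}\quad
   \CZ(\F_v)\cap f^n(\CX(\F_v))=\emptyset\,. \]
\end{Lemma}

\begin{proof}
Enlarge $S$ so that $\CZ$ is finite over~$\CO_{k,S}$, and take one of the
given places~$w$ not above~$S$. Choose $n$ so large that every point of
$f^n(\CX(\F_w))$ is periodic. Let $\sigma\in\CG_K$ be a Frobenius element at
some extension~$\bar w$ of~$w$ to~$\bar k$.

Every point $x$ of the finite set $f^{-n}(Z)(\bar k)$ is integral
at~$\bar w$, because $f$ is finite. If $\sigma$ fixed~$x$, the reduction
of~$x$ would be $\F_w$-rational, and $f^n(x)\in Z(K)$ would be periodic
modulo~$w$. So $\sigma$ has no fixed point on this set. By Chebotarev's
theorem, $f^{-n}(Z)(k_v)=\emptyset$ for a set of places~$v$ of positive
density. The reduced scheme underlying $f^{-n}(\CZ)$ is finite \'etale away
from finitely many places. Discarding these, we obtain the second assertion
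from Hensel's lemma.
\end{proof}

\section{Reductions on abelian varieties and tori}\label{Kummer}

In this section, $B=A\times\Gm^s$, where $A$ is an abelian variety over a
number field~$K$ with good reduction outside a finite set~$S$. We write $B$
additively and put $K_n=K(B[n])$. The group
\[ \Lambda=B(\CO_{K,S})=A(K)\times(\CO_{K,S}^\times)^s \]
is finitely generated. For $w\notin S$, reduction extends to a continuous
homomorphism from $\hat\Lambda=\Lambda\otimes\hat\Z$ to~$B(\F_w)$.

The arguments below are those of Stoll~\cite[\S3]{Stoll}, who treats abelian
varieties. We give them in full because we need the factors~$\Gm$ as well.
Adding a factor to~$B$ and enlarging~$S$ does no harm in Prop.~\ref{Sep},
so we assume that $A\ne0$.

\begin{Lemma}\label{Bound}
The exponent of $H^1(K_n/K,B[n])$ divides an integer $m\ge1$ that is
independent of~$n$.
\end{Lemma}

\begin{proof}
A theorem of Serre (see~\cite[Th\'eor\`eme~3]{Wintenberger}) provides
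$c\ge1$ such that for every $a\in\hat\Z^\times$, some $\sigma\in\CG_K$ acts
on the torsion of~$A$ as multiplication by~$a^c$. By the Weil pairing,
$\sigma$ acts on the roots of unity through~$a^{2c}$. It is therefore
central in $\Gal(K_n/K)$. A central element acts trivially on cohomology, so
$a^{2c}-1$ kills $H^1(K_n/K,B[n])$. Take $a$ with component~$3$ at the
prime~$2$ and component~$2$ at all other primes. Then we can use
$m=(2^{2c}-1)(3^{2c}-1)$.
\end{proof}

\begin{Proposition}\label{Sep}
Let $y_1,\dots,y_r\in\hat\Lambda$ have infinite order. Then there is a set
of places~$w$ of~$K$ of positive density such that every~$y_i$ has nonzero
image in~$B(\F_w)$.
\end{Proposition}

\begin{proof}
Choose $n$ such that none of the elements $r!\,m\,y_i$ vanishes in
$\hat\Lambda/n\hat\Lambda=\Lambda/n\Lambda$. Then each $my_i$ has order
greater than~$r$ in this group. Let $\lambda_i\in\Lambda$ represent $y_i$
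modulo~$n$, and choose $x_i\in B(\bar k)$ with $nx_i=\lambda_i$. The field
$L=K_n(x_1,\dots,x_r)$ is Galois over~$K$, and we have homomorphisms
\[ \alpha_i:\Gal(L/K_n)\longrightarrow B[n]\,,\qquad
   \sigma\longmapsto\sigma x_i-x_i\,. \]
The Kummer map $\Lambda/n\Lambda\to H^1(K,B[n])$ is injective, and by
Lemma~\ref{Bound} the kernel of restriction to~$K_n$ is killed by~$m$. So
$\alpha_i$ has order greater than~$r$, and its kernel has index greater
than~$r$. The $r$ kernels therefore do not cover $\Gal(L/K_n)$. Let $\sigma$
lie outside all of them.

Consider a place $w\notin S$, prime to~$n$ and unramified in~$L$, such that
$\sigma$ is the Frobenius element at some place of~$L$ above~$w$. These
places have positive density. If $y_i$ maps to zero in $B(\F_w)$, then the
reduction of~$\lambda_i$ lies in $nB(\F_w)$. All $n$-torsion points are
$\F_w$-rational, so the reduction of~$x_i$ is $\F_w$-rational too. Since
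reduction is injective on~$B[n]$, this gives $\alpha_i(\sigma)=0$, a
contradiction.
\end{proof}

\section{Self-coverings and fundamental groups}\label{Self}

In this section and the next, $U$ is a smooth geometrically connected
variety over~$k$, and $f:U\to U$ is finite \'etale of degree $d>1$.

Put $M=U(\C)$. Choose a base point $u\in U(\bar k)$ and a path in~$M$ from
$u$ to~$f(u)$. Let $\Pi$ be the \'etale fundamental group of~$U$ and
$G\subset\Pi$ that of~$U_{\bar k}$. Then $G$ is the profinite completion of
the finitely generated group~$\pi_1(M)$. The map~$f$ induces a continuous
injective endomorphism~$\phi$ of~$\Pi$, and $\phi(G)$ has index~$d$ in~$G$.

Let $G_j$ be the intersection of the open subgroups of~$G$ of index at
most~$j$. These groups are open in~$G$ and normal in~$\Pi$, and they form a
basis of neighborhoods of~$1$ in~$G$. Taking preimages under~$\phi$ does not
increase the index, so $\phi(G_j)\subset G_j$.

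For an open subgroup $G'\subset G$, let $M_{G'}\to M$ be the corresponding
covering. The chosen path determines a lift~$\tilde f$ of~$f$ to the
universal cover, with $\tilde f(\gamma x)=\phi(\gamma)\tilde f(x)$. Whenever
$\phi^n(G')\subset G''$, the map $\tilde f^n$ descends to a finite covering
$M_{G'}\to M_{G''}$. In particular, we obtain compatible
self-coverings~$f_j$ of the spaces~$M_{G_j}$. All these coverings are
algebraic and defined over~$\bar k$.

The following decomposition is due to Reid~\cite{Reid}, who also relates it
to the theory of contraction groups used below. For its application to
self-embeddings of discrete groups, see~\cite{HLL}.

\begin{Lemma}\label{Fitting}
The set $N=\{\gamma\in G:\phi^n(\gamma)\to1\}$ is an infinite closed normal
subgroup of~$\Pi$. For every~$j$, we have $\phi^n(N)\subset G_j$ when $n$ is
large. There is a closed subgroup $H\subset G$ with $G=N\rtimes H$ and
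$\phi(H)=H$.
\end{Lemma}

\begin{proof}
On each finite group $G/G_j$, the sequence $\phi^{n!}$ is eventually
constant and idempotent. So it converges on~$G$ to a continuous idempotent
endomorphism~$e$ commuting with~$\phi$. For given~$j$ and large~$n$, we have
$\phi^n(\ker e)\subset G_j$, and it follows that $\ker e=N$. With $H=e(G)$,
we obtain $G=N\rtimes H$. The subgroup $\phi(H)$ of~$H$ is closed and dense,
hence equal to~$H$. Therefore $\phi(N)$ has index $d>1$ in~$N$. Since $\phi$
is injective, $N$ is infinite. Finally, the condition $\phi^n(\gamma)\to1$
is invariant under conjugation by~$\Pi$, because the $G_j$ are normal
in~$\Pi$.
\end{proof}

So far we have only used that $G$ is finitely generated. For general such
groups, $N$ can be a torsion group; an example is $\F_p[[t]]$, with $\phi$
acting as multiplication by~$t$. This would be of no use to us. We exclude
it by using that the spaces $M_{G'}$ have finite dimension and finite
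cohomology. For other consequences of this finiteness for self-coverings,
see~\cite{QSW}.

\begin{Proposition}\label{TorsionFree}
The group $N$ is torsion-free.
\end{Proposition}

\begin{proof}
Suppose that $C\subset N$ has prime order~$p$. Put
\[ \CH=\varinjlim_j H^*(M_{G_j},\F_p)\qquad\text{and}\qquad
   \CH'=\varinjlim_j H^*(M_{CG_j},\F_p)\,. \]
We first show that the pull-back map $\CH'\to\CH$ is surjective.

The maps $f_j^*$ define an endomorphism~$\Phi$ of~$\CH$. It is injective.
Indeed, an element of its kernel is represented by a class $c$ on some
$M_{G_j}$ with $f_j^*c=0$. Since $f_j$ is a connected finite covering, the
projection $M_{G_l}\to M_{G_j}$ factors through~$f_j$ for large~$l$. Hence
$c$ vanishes in~$\CH$.

The image $\CH_j$ of $H^*(M_{G_j},\F_p)$ in~$\CH$ is finite and stable
under~$\Phi$, so $\Phi(\CH_j)=\CH_j$. Choose $n$ with $\phi^n(C)\subset G_j$.
Then $f_j^n$ factors as
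\[ M_{G_j}\longrightarrow M_{CG_j}\longrightarrow M_{G_j}\,, \]
where the first map is the projection. So $\CH_j=\Phi^n(\CH_j)$ lies in the
image of~$\CH'$. This proves surjectivity.

For large~$j$, the covering $M_{G_j}\to M_{CG_j}$ is Galois with group~$C$.
The limit of the Cartan--Leray spectral sequences is a multiplicative
spectral sequence
\[ E_2^{a,b}=H^a(C,\CH^b)\ \Longrightarrow\ (\CH')^{a+b}\,. \]
By the surjectivity just proved, $C$ acts trivially on~$\CH$, and all
differentials vanish on~$E_2^{0,*}$. They also vanish on~$E_2^{*,0}$. As
$E_2=H^*(C,\F_p)\otimes\CH$ is generated by these two parts, the sequence
degenerates. Hence $(\CH')^a\ne0$ for every $a\ge0$. But $(\CH')^a=0$ for
$a>2\dim U$, a contradiction.
\end{proof}

\begin{Corollary}\label{Vspace}
There is a prime~$p$ such that $V=N_p^{\mathrm{ab}}\otimes_{\Z_p}\Q_p$ is
nonzero and of finite dimension. Here $N_p^{\mathrm{ab}}$ is the maximal
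abelian pro-$p$ quotient of~$N$.
\end{Corollary}

\begin{proof}
Let $L$ be the direct limit of
$N\xrightarrow{\phi}N\xrightarrow{\phi}\cdots$, with the topology for which
$N$ is an open subgroup. It is locally compact and totally disconnected, and
$\phi$ extends to an automorphism with $\phi^n(x)\to1$ for all $x\in L$.
Gl\"ockner and Willis~\cite[Thm.~B]{GW} prove that every such group is the
direct product of a torsion group and of nilpotent $p$-adic Lie groups, for
finitely many primes~$p$. The torsion factor is trivial by
Prop.~\ref{TorsionFree}. So the compact open subgroup~$N$ is a product of
finitely many finitely generated nilpotent pro-$p$ groups. One of them is
infinite, and then so is its abelianization.
\end{proof}

We fix such a prime~$p$. The group $\Pi$ acts continuously on~$V$ by
conjugation, and $N$ acts trivially. Also, $\phi$ induces a linear map
on~$V$ such that
\begin{equation}\label{Compat}
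 \phi^n\to0\qquad\text{and}\qquad
 \phi(\gamma\cdot x)=\phi(\gamma)\cdot\phi(x)
 \quad\text{for $\gamma\in\Pi$, $x\in V$.}
\end{equation}

\section{Dense orbits and Albanese varieties}\label{Dense}

We keep the notation of Section~\ref{Self} and now assume in addition that
some point of $U(\bar k)$ has Zariski dense orbit.

A rational map is called \emph{strictly rational} if it becomes a morphism
after a proper birational modification of its source. This property is
preserved by composition with a dominant morphism on the source side. We
need the following two theorems on irreducible complex varieties.
\begin{enumerate}
\item[(A)] (Cadorel, Deng and Yamanoi~\cite[Cor.~B]{CDY}.) If the
 fundamental group of a normal quasi-projective variety has a Zariski dense
 representation in a semisimple complex algebraic group of positive
 dimension, then a finite \'etale cover of the variety has a dominant
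 strictly rational map to a variety of log general type and of positive
 dimension.
\item[(B)] (Tsushima~\cite{Tsushima}.) There are only finitely many dominant
 strictly rational maps from a given variety to a given variety of log
 general type.
\end{enumerate}

\begin{Lemma}\label{Solvable}
Every finite-dimensional complex representation of $\pi_1(M)$ has virtually
solvable image.
\end{Lemma}

\begin{proof}
Otherwise we pass to the identity component of the Zariski closure of the
image and divide by its radical. This gives a representation of some
$\pi_1(M_{G_j})$ to which (A) applies. After increasing~$j$, we obtain a
dominant strictly rational map $h$ from $M_{G_j}$ to a variety of log
general type and of positive dimension. By~(B), we have
$h\circ f_j^a=h\circ f_j^b$ for some $a<b$. So $f_j^{b-a}$ preserves a
nonconstant rational function. This contradicts Lemma~\ref{DenseOrbit}.
\end{proof}

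The next proof is the weight argument familiar from~\cite{KL}. It is the
reason for keeping track of the action of~$\Pi$.

\begin{Lemma}\label{Unipotent}
For large~$j$, the group $G_j$ acts unipotently on~$V$.
\end{Lemma}

\begin{proof}
The images of $\pi_1(M)$ and of~$G$ in $\operatorname{GL}(V)$ have the same
Zariski closure. By Lemma~\ref{Solvable}, applied through an isomorphism
$\bar\Q_p\cong\C$, its identity component is solvable. So for some~$j$ and
some finite extension $E/\Q_p$, the composition factors of $V\otimes E$
under~$G_j$ are continuous characters $\chi:G_j\to E^\times$.

Conjugation by~$\Pi$ permutes these finitely many characters. Choose an open
subgroup $\Pi'\subset\Pi$ that fixes each of them and satisfies
$\Pi'\cap G=G_j$. It is the fundamental group of a smooth geometrically
connected variety~$U_j$ over a finite extension $k'$ of~$k$. Then
\[ \log\chi\in\Hom(G_j,E)=H^1_{\text{\'et}}(U_{j,\bar k},E) \]
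is invariant under~$\CG_{k'}$. The Frobenius weights on $H^1$ of a smooth
variety are $1$ and~$2$, so there are no nonzero invariants. Hence every
$\chi$ has finite order, and it becomes trivial when $j$ is increased.
\end{proof}

\begin{Theorem}\label{Alb}
Over $\bar k$, there are a connected finite \'etale cover $U'\to U$ and a
lift $f':U'\to U'$ of~$f$ with the following properties.
\begin{enumerate}
\item The induced map $U'\to U\times_{f,U}U'$ is an isomorphism. In other
 words, $f'$ maps fibers of $U'\to U$ bijectively onto fibers.
\item There are an abelian variety or torus~$B$, a nonconstant morphism
 $a:U'\to B$, a group endomorphism~$F$ of~$B$ and a point $b\in B$ with
 $a\circ f'=F\circ a+b$.
\item We have $\mu(F)=0$ for a monic irreducible polynomial $\mu\in\Z[T]$
 with $\mu(0)\ne\pm1$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Take $j$ as in Lemma~\ref{Unipotent}, put $G'=NG_j$, and let $U'$ be the
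corresponding Galois cover. Since $\phi(G')\subset G'$, we have a lift~$f'$.
Since $G=NH$ and $\phi(H)=H$, the endomorphism of the finite group $G/G'$
induced by~$\phi$ is surjective, hence bijective. This group acts simply
transitively on the fibers, and $f'(\gamma x)=\phi(\gamma)f'(x)$. This
proves~(1).

The group $G'$ acts unipotently on~$V$, so its space of coinvariants~$W$ is
nonzero. By~\eqref{Compat}, $\phi$ acts on~$W$ with $\phi^n\to0$. Write
$G'=N\rtimes H'$ with $H'=H\cap G'$, and define $\theta:G'\to W$ by sending
$xh$, for $x\in N$ and $h\in H'$, to the class of~$x$. This is a continuous
homomorphism, because $H'$ acts trivially on~$W$. It commutes with~$\phi$,
and its image spans~$W$. Restricting it to $\pi_1(U'(\C))$, we obtain a
surjection
\[ H_1(U'(\C),\Q_p)\longrightarrow W \]
that carries $f'_*$ to~$\phi$. So $f'_*$ has an eigenvalue of $p$-adic
absolute value less than~$1$. This eigenvalue is an algebraic integer and
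not a unit. Let $\mu$ be its minimal polynomial; then $\mu(0)\ne\pm1$.

Let $\alpha:U'\to J$ be the Albanese map to a semiabelian variety. It
induces an isomorphism on $H_1(-,\Q)$, and by its universal property
$\alpha\circ f'=F\circ\alpha+\text{const}$ for a group endomorphism~$F$
of~$J$. The map $\mu(F)$ is not surjective on $H_1(J(\C),\Q)$, so
$J_1=J/\mu(F)J$ is nonzero. If $J_1$ is a torus, put $B=J_1$. Otherwise, let
$B$ be the quotient of~$J_1$ by its maximal torus. In both cases $B\ne0$,
and $F$ acts on~$B$ with $\mu(F)=0$. The induced map $a:U'\to B$ is
surjective on $H_1(-,\Q)$, so it is nonconstant.
\end{proof}

\section{Periodicity conditions and rational points}\label{Periodic}

We return to an arbitrary $k$-variety~$X$. The following result translates
periodicity modulo a prime into a condition of the kind considered in
Section~\ref{Kummer}.

\begin{Proposition}\label{Translate}
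Let $f:X\to X$ be finite \'etale, and let $Q\in X(\bar k)$ be a point that
is not reversible. Then there are a finite extension $K/k$ with $Q\in X(K)$,
an abelian variety or split torus~$B$ over~$K$, a finite set of places~$S$,
and an element $\hat y\in B(\CO_{K,S})\otimes\hat\Z$ of infinite order, such
that for almost all places~$w$ of~$K$,
\[ \text{$Q$ is periodic modulo $w$}\quad\Longrightarrow\quad
   \text{$\hat y$ maps to zero in $B(\F_w)$.} \]
\end{Proposition}

\begin{proof}
We enlarge $K$ and~$S$ as we go along, so that all objects are defined over
$\CO_{K,S}$. Let $Y$ be the Zariski closure of~$\Orb(Q)$. If $Q\notin f(Y)$,
then the same holds modulo almost all~$w$, and $Q$ is not periodic modulo
these places. Any $\hat y$ of infinite order will then do. So we assume that
$Q\in f(Y)$, and we take $m$, $Y_0$ and~$g$ as in Lemma~\ref{Closure}. Then
$\deg g>1$.

We first reduce to a smooth variety. Let $\nu:\tilde Y\to Y_0$ be the
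normalization and $\tilde g$ the lift of~$g$. The scheme
$X\times_{f^m,X}\tilde Y$ is finite \'etale over~$\tilde Y$, hence normal.
The map $(\nu,\tilde g)$ from $\tilde Y$ to this scheme is finite and
birational onto a connected component, so it is an isomorphism onto that
component. Therefore $\tilde g$ is \'etale, and it restricts to a finite
\'etale endomorphism of the smooth locus~$U$ of~$\tilde Y$.

Some point of the $g$-orbit of~$Q$ is a smooth point of~$Y_0$; let
$Q_1\in U(K)$ be its preimage. Then $Q_1$ has dense orbit. For almost
all~$w$, the map $\nu$ is an isomorphism over a neighborhood of the
reduction of~$\nu(Q_1)$. So if $Q$ is periodic modulo~$w$, then so is~$Q_1$.

Now apply Thm.~\ref{Alb} to $(U,\tilde g)$, and let $Q'\in U'(K)$ lie
above~$Q_1$. It has dense orbit under~$f'$ by Lemma~\ref{DenseOrbit}. Part~(1)
of the theorem remains true modulo almost all~$w$. So if $\tilde g^n$ fixes
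the reduction of~$Q_1$, then $(f')^n$ permutes the finite fiber above it,
and $Q'$ is periodic modulo~$w$.

Put $y=a(f'(Q'))-a(Q')\in\Lambda=B(\CO_{K,S})$. For all $n\ge0$ we have
\begin{equation}\label{Steps}
 a\bigl((f')^{n+1}(Q')\bigr)-a\bigl((f')^n(Q')\bigr)=F^ny\,.
\end{equation}
If $ty=0$ for some $t\ge1$, then $a$ maps the dense orbit of~$Q'$ into the
finite set $a(Q')+B[t]$. This is impossible, since $a$ is nonconstant. So
$y$ has infinite order.

The ring $R=\Z[T]/(\mu)$ is an order in a number field, and it acts
on~$\Lambda$ with $T$ acting as~$F$. Every nonzero ideal of~$R$ contains a
positive integer, so the map $R\to\Lambda$, $r\mapsto ry$, is injective.
Hence so is the induced map $\hat R=R\otimes\hat\Z\to\hat\Lambda$. The
sequence $T^{n!}$ converges in the profinite ring~$\hat R$ to an
idempotent~$\varepsilon$. We have $\varepsilon\ne1$, because $T$ is not a
unit modulo a prime dividing~$\mu(0)$. Since $\hat R$ is torsion-free,
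\[ \hat y=(1-\varepsilon)y\in\hat\Lambda \]
has infinite order.

Finally, suppose that $Q'$ has period~$n$ modulo~$w$. By~\eqref{Steps},
$F^ny$ and~$y$ have the same reduction. The same then holds for $F^{l!}y$
and~$y$ when $l\ge n$. Passing to the limit, we see that $\hat y$ maps to
zero in~$B(\F_w)$.
\end{proof}

We can now prove the main result.

\begin{Theorem}\label{Main}
Let $f:X\to X$ be of \'etale type, and let $Z\subset X$ be a finite
subscheme such that no point of $Z(\bar k)$ is reversible. Then there are
$n\ge1$ and a set of places~$v$ of~$k$ of positive density such that
\[ Z(k_v)\cap f^n(X(k_v))=\emptyset\quad\text{and}\quad
   \CZ(\F_v)\cap f^n(\CX(\F_v))=\emptyset\,. \]
In particular, $\CZ(\F_v)$ contains no periodic point for these~$v$.
\end{Theorem}

\begin{proof}
By Lemma~\ref{OnePlace}, it suffices to find a finite extension $K/k$ with
$Z(K)=Z(\bar k)$ and infinitely many places~$w$ of~$K$ modulo which no point
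of~$Z(K)$ is periodic.

Assume first that $f$ is \'etale, and let $Z(\bar k)=\{Q_1,\dots,Q_r\}$.
Prop.~\ref{Translate} gives groups~$B_i$ and elements~$\hat y_i$. We can use
the same $K$ and~$S$ for all of them, since enlarging $K$ or~$S$ induces an
injection on the completed groups. Regard the $\hat y_i$ as elements of
$B(\CO_{K,S})\otimes\hat\Z$, where $B=B_1\times\dots\times B_r$. By
Prop.~\ref{Sep}, there are infinitely many~$w$ such that all the $\hat y_i$
have nonzero reduction. For almost all of these, no $Q_i$ is periodic
modulo~$w$.

In general, take $(X',f',\pi)$ as in the definition, defined over a finite
extension of~$k$. The finite set $Z'=\pi^{-1}(Z)$ has no reversible points,
by Lemma~\ref{Image}. So there are infinitely many places~$w$ of a suitable
field~$K$ modulo which no point of~$Z'$ is periodic. For $Q\in Z(K)$ and
almost all~$w$, the fiber of~$\pi$ over the reduction of~$Q$ consists of the
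reductions of the points of~$\pi^{-1}(Q)$. If $Q$ is periodic modulo~$w$,
then an iterate of~$f'$ maps this nonempty finite set into itself, so it
contains a periodic point. Hence almost all of the places found for~$Z'$
also work for~$Z$.
\end{proof}

Note that the last step needs the statement for finite sets even when $Z$ is
a single point.

\begin{Corollary}\label{Hasse}
Let $f:X\to X$ be of \'etale type, and let $Q\in X(k)$. The following are
equivalent.
\begin{enumerate}
\item $Q$ is reversible.
\item There are points $Q_0=Q,Q_1,Q_2,\dots\in X(k)$ with $f(Q_{n+1})=Q_n$.
\item For every~$n$, we have $Q\in f^n(X(k_v))$ for a set of places~$v$ of
 density~$1$.
\item $Q$ is periodic modulo almost all places.
\item $Q$ is periodic modulo a set of places of density~$1$.
\end{enumerate}
\end{Corollary}

\begin{proof}
Assume~(1). The orbit closure~$Y$ is defined over~$k$, and $f|_Y$ is a
$k$-automorphism. This gives~(2). The automorphism extends to a model~$\CY$
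and permutes the finite sets $\CY(\F_v)$, which gives~(4). Clearly (2)
implies~(3) and (4) implies~(5). Each of (3) and~(5) implies~(1), by
Thm.~\ref{Main} with $Z=\{Q\}$.
\end{proof}

In particular, if $X$ is geometrically irreducible and $\deg f>1$, then a
point with Zariski dense orbit has none of these properties.

On many varieties, the hypothesis on~$f$ is automatic. The geometric facts
in the following proof are well known.

\begin{Corollary}\label{NonUniruled}
Thm.~\ref{Main} and Cor.~\ref{Hasse} hold for every surjective endomorphism
of a geometrically irreducible normal projective variety~$X$ with klt
singularities and pseudo-effective canonical class. In particular, they hold
for every surjective endomorphism of a smooth projective geometrically
connected variety that is not uniruled.
\end{Corollary}

\begin{proof}
The second assertion is a special case of the first, by~\cite{BDPP}. We work
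over~$\bar k$ and show that $f$ is of \'etale type. A surjective
endomorphism of a projective variety is finite. If $D$ is its ramification
divisor, then $K_X\sim(f^n)^*K_X+\sum_{i<n}(f^i)^*D$. If $D\ne0$, this gives
$K_X\cdot L^{\dim X-1}\ge n$ for an ample divisor~$L$ and all~$n$, which is
absurd. So $f$ is \'etale in codimension~$1$. When $X$ is smooth, $f$ is
\'etale by purity, and we are done.

In general, \cite[Thm.~1.5]{GKP} provides a normal finite cover $X_1\to X$,
\'etale in codimension~$1$, such that every normal finite cover of~$X_1$
that is \'etale in codimension~$1$ is \'etale. By purity, $f$ induces an
endomorphism of the fundamental group~$G$ of the smooth locus of~$X$. It
preserves the subgroups~$G_j$ defined as in Section~\ref{Self}. So $f$ lifts
to a finite endomorphism~$f'$ of the normal cover $X'\to X$ belonging
to~$G_j$, and $f'$ is \'etale in codimension~$1$. For large~$j$, there is a
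map $\rho:X'\to X_1$ over~$X$. Both $\rho$ and $\rho\circ f'$ are \'etale by
the choice of~$X_1$, so $f'$ is \'etale.
\end{proof}

\section{Relation with the dynamical Brauer--Manin obstruction}\label{Orbits}

We now come back to the inclusion~\eqref{Incl}. Periodic targets are not
covered by Thm.~\ref{Main}. They are handled by a local argument, which for
\'etale maps is a special case of the results of~\cite[\S4]{AKNTVV}.

\begin{Lemma}\label{PerTarget}
Let $f$ be of \'etale type, let $Z\subset X$ be a finite subscheme
consisting of periodic points, and let $P\in X(k)$ have infinite orbit. Then
for almost all~$v$, no subsequence of $(f^n(P))_n$ converges in $X(k_v)$ to
a point of~$Z(k_v)$.
\end{Lemma}

\begin{proof}
We can assume that $f(Z)\subset Z$. Take $(X',f',\pi)$ as before and a
point~$P'$ above~$P$. Choose a model~$\CX'$ over some $\CO_{K,S}$ such that
$f'$ is \'etale and such that $P'$ and all points of $Z'=\pi^{-1}(Z)$ lie in
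$\CX'(\CO_{K,S})$. Let $w\notin S$ lie above~$v$, with completed local
ring~$\CO_w$ and maximal ideal~$\mathfrak m$.

Suppose that the assertion fails at~$v$. Since $\CX'(\CO_w)$ is compact, a
subsequence of $((f')^n(P'))_n$ converges to a point $z\in Z'$. The finite
set~$Z'$ is stable under~$f'$, so after shifting the subsequence we can
assume that $z$ is periodic. Let $h$ be an iterate of~$f'$ fixing~$z$.
Passing to a further subsequence, we find $x\in\Orb(P')$ with
$x\equiv z\bmod\mathfrak m$ and $h^{n_i}(x)\to z$.

Given~$r$, we have $h^{n_i}(x)\equiv h^{n_i}(z)\bmod\mathfrak m^r$ for
large~$i$. As $h^{n_i}$ is \'etale and $x\equiv z\bmod\mathfrak m$, this
implies $x\equiv z\bmod\mathfrak m^r$. Hence $x=z$. So $P'$ and~$P$ have
finite orbit, a contradiction.
\end{proof}

\begin{Theorem}\label{BM}
Let $f:X\to X$ be of \'etale type, and let $Z\subset X$ be a finite
subscheme.
\begin{enumerate}
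\item Assume that every reversible point of $Z(\bar k)$ is periodic, and let
 $P\in X(k)$. Then \eqref{Incl} is an equality for $\Sigma=\{v\}$, for all
 $v$ in a set of positive density. It is also an equality for every
 set~$\Sigma$ of density~$1$.
\item Assume that $Z(k)$ contains a reversible point~$Q$ that is not
 periodic. Then there is $P\in X(k)$ with $\Orb(P)\cap Z(k)=\emptyset$ and
 $Q\in\overline{\Orb(P)}^{\,\Sigma}$, for a set~$\Sigma$ containing almost
 all places.
\end{enumerate}
In particular, the strong dynamical Hasse principle holds for $(X,Z,f)$ over
every finite extension of~$k$ if and only if every reversible point of
$Z(\bar k)$ is periodic.
\end{Theorem}

\begin{proof}
(1) There is nothing to prove if $\Orb(P)$ is finite, so assume it is
infinite. Write $Z=Z_0\amalg Z_1$, where $Z_0$ consists of the periodic
points. Apply Thm.~\ref{Main} to~$Z_1$. The set $f^n(X(k_v))$ is closed,
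because $f^n$ is finite, and it contains all but finitely many points of the
orbit. Together with Lemma~\ref{PerTarget} for~$Z_0$, this gives a
set~$\Sigma_0$ of positive density such that for $v\in\Sigma_0$, no
subsequence of $(f^l(P))_l$ converges to a point of~$Z(k_v)$.

A point of $\overline{\Orb(P)}^{\,\Sigma}$ outside the orbit is the limit of
such a subsequence. So \eqref{Incl} is an equality as soon as $\Sigma$
meets~$\Sigma_0$. This proves both claims.

(2) The points $f^n(Q)$ are pairwise distinct, so for large~$m$ the orbit of
$P=f^m(Q)$ avoids~$Z$. The map~$f$ extends to an automorphism of a
model~$\CY$ of the orbit closure of~$Q$ over some~$\CO_{k,S}$. It permutes
the finite set $\CY(\CO_{k,S}/\mathfrak a)$ for every nonzero
ideal~$\mathfrak a$. Hence $f^{n!}(Q)$ converges to~$Q$ in
$\prod_{v\notin S}X(k_v)$.
\end{proof}

\section{Discussion}\label{Disc}

The notion of a reversible point makes sense for every finite endomorphism,
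and Lemma~\ref{OnePlace} holds in that generality. This suggests the
following.

\begin{Question}
Does Thm.~\ref{Main} hold for every finite endomorphism of a variety over a
number field?
\end{Question}

For a single point of~$\BP^1$ and a map of degree at least~$2$, the answer
is yes, by~\cite{BGHKST}. We do not know the answer for a general
endomorphism of~$\BP^2$. Such a map does not act on the fundamental group of
an invariant open subset in the way used in Section~\ref{Self}, and we see
no replacement for the element~$\hat y$ of Prop.~\ref{Translate}.

The failure in Thm.~\ref{BM}~(2) comes from the backward orbit of an
automorphism, which lies in the closure of the forward orbit. One can ask
whether this accounts for all rational points in the closure.

\begin{Question}
Let $f$ be an automorphism of a $k$-variety~$X$, and let $P,Q\in X(k)$.
Assume that $Q\in\overline{\Orb(P)}^{\,\Sigma}$ for a set~$\Sigma$ of
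density~$1$. Is $Q=f^n(P)$ for some $n\in\Z$?
\end{Question}

Our method gives no information on this, since the group~$N$ is trivial for
an automorphism.

\end{document}
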